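\documentclass[aps,prl,reprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{The Largest Bell-CHSH Violation of an Arbitrary Pure State\\
of Discrete or Continuous Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest violation of the Clauser-Horne-Shimony-Holt
inequality that local measurements can produce on a given bipartite pure
state, in finite or infinite dimension. If $p_1\ge p_2\ge\cdots$ are the
eigenvalues of the reduced state, it equals
$2\sum_j(p_{2j-1}^2+6p_{2j-1}p_{2j}+p_{2j}^2)^{1/2}$. This proves a
conjecture made by Liang and Doherty in 2006. In particular, pseudospin
measurements are optimal among all two-outcome measurements for the
two-mode squeezed vacuum at every squeezing, and the exact value follows
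for multimode and non-Gaussian pure states as well. The proof uses an
integrable structure in the equations obeyed by optimal measurements.
\end{abstract}

\maketitle

The argument of Einstein, Podolsky and Rosen (EPR) \cite{EPR} concerned an
entangled state of two systems with continuous variables (CVs). Bell
\cite{Bell} made the conflict between entanglement and local realism
quantitative, and the inequality of Clauser, Horne, Shimony and Holt (CHSH)
\cite{CHSH} became the standard test. Local realism bounds the CHSH
expression by $2$, and quantum mechanics bounds it by $2\sqrt2$
\cite{Cirelson}. Every entangled pure state exceeds the first bound
\cite{Gisin,GP}, while only special states reach the second \cite{PR}. A
basic question is where a given pure state lies between the two.

The question also matters in quantum information, where the size of a CHSH
violation controls how much randomness or secret key can be certified
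\cite{review}. Optical sources supply states of infinite Schmidt rank, for
which the possible measurements form an infinite-dimensional set. A good
choice of measurements gives a lower bound on what such a source can do. To
know that nothing better exists, one needs a matching upper bound.

Banaszek and W\'odkiewicz \cite{BW} obtained a violation for the two-mode
squeezed vacuum by measuring displaced parities. Chen, Pan, Hou and Zhang
\cite{Chen} used pseudospin operators, which pair the Fock states
$|2n\rangle$ and $|2n+1\rangle$, and reached $2\sqrt{1+\tanh^22r}$ at
squeezing $r$. This tends to $2\sqrt2$ in the EPR limit (see also
Ref.~\cite{Halvorson}). Jeong \emph{et al.} \cite{Jeong} identified these
operators as a limit of those of Gisin and Peres \cite{GP}. Gour
\emph{et al.} \cite{Gour} showed that they are the best choice among
spin-$1/2$ triples whose $z$ component is the parity, which leaves general
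measurements untreated.

For a general pure state of two qudits, Liang and Doherty \cite{LD} improved
the Gisin-Peres scheme by giving each pair of Schmidt vectors its own
measurement angle. On numerical evidence in dimensions up to $10$, they
conjectured that the resulting value is the maximum. Exact results have been
obtained when one party holds a qubit \cite{Horodecki,Bernal}, and maximally
entangled states have been studied separately \cite{Loubenets,Lin}. For
general states in higher dimension there are upper and lower bounds
\cite{LDbounds,Loubenets,LKH}, but they do not meet. To our knowledge the
conjecture has remained open even for two qutrits.

In this paper we prove the conjecture in every dimension, including the
infinite dimension of CV systems. The value and the measurements that attain
it are those of Ref.~\cite{LD}. Our contribution is the upper bound, which
holds for all two-outcome measurements, projective or not. The result of
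Ref.~\cite{Chen}, a lower bound for one family of states, is thereby
replaced by an equality for all pure states.

We begin with the notation and the two-qubit case. A two-outcome measurement
is described by a Hermitian contraction, that is, a Hermitian operator of
norm at most $1$. For four such operators the Bell operator is
\begin{equation}
\mathcal B=A\otimes(B+B')+A'\otimes(B-B').
\end{equation}
Let $\mathcal B_{\max}(\psi)$ be the supremum of
$|\langle\psi|\mathcal B|\psi\rangle|$ over all of them. The absolute value
may be dropped, since the signs of $A$ and $A'$ can be reversed. For the
unnormalized vector $\sqrt p\,|00\rangle+\sqrt q\,|11\rangle$, take
\begin{equation}
A=\sigma_z,\quad A'=\sigma_x,\quad
B,B'=\sigma_z\cos\vartheta\pm\sigma_x\sin\vartheta .
\label{qubit}
\end{equation}
The expectation value is $2(p+q)\cos\vartheta+4\sqrt{pq}\sin\vartheta$. At
$\tan\vartheta=2\sqrt{pq}/(p+q)$ it equals $2f(p,q)$, where
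\begin{equation}
f(p,q)=\sqrt{p^2+6pq+q^2}.
\end{equation}

Now let $|\psi\rangle=\sum_n\sqrt{p_n}\,|e_n\rangle\otimes|e_n'\rangle$ be
the Schmidt decomposition of any bipartite pure state, with
$p_1\ge p_2\ge\cdots$. If the Schmidt rank is finite, continue the sequence
with zeros. Our main result is that \emph{every bipartite pure state
satisfies}
\begin{equation}
\mathcal B_{\max}(\psi)=2\sum_{j\ge1}f(p_{2j-1},p_{2j}),
\label{main}
\end{equation}
\emph{and this value is attained by projective measurements.} The series
converges because $f(p,q)\le\sqrt2(p+q)$.

To attain the value, use Eq.~(\ref{qubit}) on each consecutive pair of
Schmidt vectors, with the angle belonging to that pair, and let all four
observables be the identity on what remains \cite{LD}. An unpaired last
vector of weight $p$ contributes $2p=2f(p,0)$.

For the upper bound it suffices to treat unnormalized vectors of finite
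Schmidt rank $d$. Indeed, the truncated Schmidt sums converge to $\psi$ in
norm, $\mathcal B$ is bounded, and $f$ increases in both arguments. Compress
the observables to the spans of the Schmidt vectors, where they remain
Hermitian contractions. With transposes taken in the Schmidt basis, put
\begin{gather}
D=\diag(\sqrt{p_1},\dots,\sqrt{p_d})>0,\nonumber\\
(X_0,X_1,X_2,X_3)=(A',B^{\mathsf T},A,B'^{\mathsf T}),\quad X_{k+4}=-X_k.
\end{gather}
We call such an antiperiodic sequence of Hermitian contractions a
\emph{chain}. The expectation value of $\mathcal B$ becomes
\begin{equation}
S=\sum_{k=0}^3\Tr(X_kDX_{k+1}D).
\label{S}
\end{equation}
A chain is \emph{optimal} if it maximizes $S$ for the given $D$. Optimal
chains exist by compactness. Since $S$ is affine in each member, there is an
optimal chain of involutions, $X_k^2=I$.

The terms of $S$ that contain $X_k$ add up to $\Tr(X_kZ_k)$, where
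\begin{equation}
Z_k=D(X_{k-1}+X_{k+1})D.
\end{equation}
In any optimal chain, therefore, $X_k$ acts as the sign of $Z_k$ on the
range of $Z_k$. This is the usual see-saw condition \cite{WW}:
\begin{equation}
X_kZ_k=Z_kX_k=|Z_k|.
\label{best}
\end{equation}

We shall control the growth of the optimal $S$ when the largest eigenvalue
of $D$ is raised. Let $P$ project onto the eigenspace of that eigenvalue,
and let $m$ be the rank of $P$. The rate of growth will be given by
\begin{equation}
J=\sum_{k=0}^3\re\Tr(PX_kDX_{k+1}D).
\label{J}
\end{equation}
Each summand is symmetric in $X_k$ and $X_{k+1}$, because $P$ commutes with
$D$. For an optimal chain and any $k$, Eq.~(\ref{best}) then gives
$J=\Tr P(|Z_{k-1}|+|Z_{k+1}|)$, that is,
\begin{equation}
J=\sum_\pm\Tr P\,|D(X_{k+2}\pm X_k)D|.
\label{J2}
\end{equation}

Rescale $D$ for the moment so that its largest eigenvalue is $1$. Let $q<1$
be the next distinct eigenvalue of $D^2$, with $q=0$ if there is none, and
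write $\phi=f(1,q)$. The proof rests on two statements.

(I) \emph{Every optimal chain has $J\le2\sqrt2\,m$. If $PX_kP$ is singular
on $\ran P$ for some $k$, then}
\begin{equation}
J\le2\sqrt2\,(m-1)+\frac{2(1+3q)}{\phi}.
\label{odd}
\end{equation}

(II) \emph{In an optimal chain of involutions, $X_k$ can be joined to
$X_{k+1}$ by a continuous path of Hermitian contractions, each of which is a
member of an optimal chain with the same $J$.}

Let us first see that they imply Eq.~(\ref{main}). Take an optimal chain of
involutions and suppose that $m$ is odd. Applying (II) four times gives a
path from $X_0$ to $X_4=-X_0$. The determinant of the compression to
$\ran P$ is real and continuous along this path, and it takes opposite
values at the two ends. Hence it vanishes somewhere, and (I) applies there.
So \emph{Eq.~(\ref{odd}) holds for every optimal chain of involutions
whenever $m$ is odd.}

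Now cut the spectrum off at a level $t\in(0,p_1]$. Put
$p_n(t)=\min(p_n,t)$, let $D(t)$ be the corresponding matrix, and let
$S_*(t)$ be the optimal value of $S$ for $D(t)$. We compare it with
\begin{equation}
\Phi(t)=2\sum_jf\bigl(p_{2j-1}(t),p_{2j}(t)\bigr).
\end{equation}
Both functions are locally Lipschitz, and both tend to $0$ as $t\to0$.
Suppose that $p_{m+1}<t<p_m$ and that $S_*$ is differentiable at $t$. Fix a
chain of involutions that is optimal at $t$. Its value (\ref{S}), as a
function of the level, lies below $S_*$ and touches it at $t$, so the two
derivatives agree. Since $dD/dt=PD/(2t)$, we get $S_*'(t)=J/t$. This is the
quantity $J$ for the rescaled matrix $D(t)/\sqrt t$, which has
$q=p_{m+1}/t$. On the other hand, $\Phi'(t)$ equals $2\sqrt2\,m$ for even
$m$, and it equals the right side of Eq.~(\ref{odd}) for odd $m$. Thus
$S_*'\le\Phi'$ almost everywhere. Integration gives $S_*(p_1)\le\Phi(p_1)$,
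which is the upper bound in Eq.~(\ref{main}).

We now prove (I). Write $X=X_k$, $Y=X_{k+2}$ and $M_\pm=D(Y\pm X)D$. Put
$H=\frac12(|M_+|+|M_-|)$, so that $J=2\Tr PH$. The scalar inequality
$|x|\le(x^2+2)/(2\sqrt2)$ gives, for each unit vector $u\in\ran P$,
\begin{equation}
\langle u|H|u\rangle\le\frac{2+\|DYu\|^2+\|DXu\|^2}{2\sqrt2}\le\sqrt2 .
\label{row}
\end{equation}
This proves the first assertion. For the second, let $v\in\ran P$ be a unit
vector with $PXv=0$. If $q=0$, then $P=I$ and $Xv=0$. In that case
$\langle v|H|v\rangle\le\|Yv\|\le1$, and Eq.~(\ref{odd}) follows.

Assume $0<q<1$ and put $Q=I-P$. The matrix $C=P+DQ/\sqrt q$ is a Hermitian
contraction. Replacing $X,Y,D$ by $CXC$, $CYC$, $P+\sqrt q\,Q$ changes
neither $M_\pm$ nor the condition $PXv=0$. From here on we use only this
condition and the fact that $X$ and $Y$ are Hermitian contractions, so we
may assume $D=P+\sqrt q\,Q$.

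Let $a=Yv$, $w=Xv\in\ran Q$ and $P'=P-|v\rangle\langle v|$. Let $T$ be the
operator $PX^2P$ on $\ran P$, and let $\tau\in[0,1]$ be its least
eigenvalue. Define three nonnegative numbers
\begin{gather}
\delta=\|w\|^2-\tau,\qquad \eta=1-\|Pa\|^2,\nonumber\\
\eta'=\Tr P'(I-YPY).
\end{gather}
We have $YD^2Y\le qI+(1-q)YPY$, and also
$\Tr P'XD^2X\le\Tr T-\|w\|^2\le m-1-\delta$. Summing Eq.~(\ref{row}) over an
orthonormal basis of $\ran P'$ therefore gives
\begin{equation}
\Tr P'H\le\sqrt2\,(m-1)-\frac{\delta+(1-q)\eta'}{2\sqrt2}.
\end{equation}
It remains to show that
\begin{equation}
\langle v|H|v\rangle\le\frac{1+3q}{\phi}+\frac{\delta+(1-q)\eta'}{2\sqrt2}.
\label{goal}
\end{equation}

For this we need a finer scalar bound. The inequality between arithmetic and
geometric means, applied to $(x^2+2q)/\phi$ and $\phi x^2/(x^2+2q)$, reads
\begin{equation}
|x|\le\frac{x^2+2q}{2\phi}+\frac\phi2-\frac{\phi q}{x^2+2q}.
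\label{majorant}
\end{equation}
Apply it to $M_\pm$. To estimate the last term, recall that
$\langle v|G^{-1}|v\rangle\ge2\re\langle\xi|v\rangle-\langle\xi|G|\xi\rangle$
for every $G>0$ and every vector $\xi$. For $G=M_\pm^2+2qI$ we choose
\begin{gather}
\xi_\pm=\alpha v\mp\beta D^{-1}h,\qquad h=\tau XT^{-1}Pa,\\
\alpha=\frac{\gamma}{2\phi^2},\quad\beta=\frac{1-q}{2\phi^2},\quad
\gamma=2+2q+(1-q)\tau,\nonumber
\end{gather}
with $h=0$ if $\tau=0$. By construction,
\begin{equation}
PXh=\tau Pa,\qquad\|h\|^2\le\tau\|Pa\|^2\le\tau .
\label{h}
\end{equation}
Since $M_\pm\xi_\pm=D(\alpha a-\beta Xh)\pm D(\alpha w-\beta Yh)$, averaging
over the two signs yields
\begin{align}
\langle v|H|v\rangle\le{}&\frac{g_0}{2\phi}+\frac\phi2\nonumber\\
&+\phi q\,(\alpha^2g_0-2\alpha\beta g_1+\beta^2g_2-2\alpha),
\label{trial}
\end{align}
where
\begin{align}
g_0&=\|Da\|^2+\|Dw\|^2+2q,\nonumber\\
g_1&=\re\langle D^2a|Xh\rangle+\re\langle D^2w|Yh\rangle,\\
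g_2&=\|DXh\|^2+\|DYh\|^2+2q\|D^{-1}h\|^2.\nonumber
\end{align}
These numbers satisfy
\begin{align}
g_0&\le1+2q+q\tau+q\delta-(1-q)\eta,\label{g0}\\
g_1&\ge(1-q)\tau-\eta-q\sqrt{\eta(1-\tau)}-q\delta/2,\label{g1}\\
g_2&\le\tau\gamma+2(1-q)(\eta+\eta').\label{g2}
\end{align}
Equation (\ref{g0}) follows from $\|Qa\|^2\le\eta$. For Eq.~(\ref{g1}),
write
\[
g_1=\tau(1-\eta)+q\re\langle Qa|QXh\rangle+q\re\langle w|Yh\rangle,
\]
and note from Eq.~(\ref{h}) that $\|QXh\|^2\le\tau(1-\tau)\le1-\tau$ and
$2\|w\|\|h\|\le2\tau+\delta$. For Eq.~(\ref{g2}), observe that
$\|PYQ\|^2\le\Tr PYQY\le\eta+\eta'$, so that
$\|PYh\|^2\le2\|Ph\|^2+2(\eta+\eta')$. Then add the three relations
\begin{align*}
\|DXh\|^2&\le q\tau+(1-q)\tau^2,\\
\|DYh\|^2&\le q\tau+2(1-q)\bigl(\|Ph\|^2+\eta+\eta'\bigr),\\
2q\|D^{-1}h\|^2&=2q\|Ph\|^2+2\|Qh\|^2 .
\end{align*}

Insert Eqs.~(\ref{g0})--(\ref{g2}) into Eq.~(\ref{trial}), and consider
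first the terms free of $\delta,\eta,\eta'$. Their contribution to
$\alpha^2g_0-2\alpha\beta g_1+\beta^2g_2$ is
\[
\frac{\alpha}{2\phi^2}
\bigl[2+6q+4q^2+(5q-q^2)\tau+q(1-q)\tau^2\bigr].
\]
The bracket increases with $\tau$ and equals $2\phi^2$ at $\tau=1$, so this
is at most $\alpha$. Their contribution to Eq.~(\ref{trial}) is thus at most
\begin{equation}
\frac{1+2q+q\tau+\phi^2-q\gamma}{2\phi}
=\frac{1+3q}{\phi}-\frac{q^2(1-\tau)}{2\phi}.
\end{equation}
For the other terms we use $\phi^2\ge\max(1,8q)$, $\gamma\le3+q$ and
$q(3+q)\le\phi^2/2$. These give $q\alpha\le1/4$ and
$\alpha+\beta\le2/\phi^2$, and hence
\begin{gather*}
\frac q{2\phi}+\phi q^2\alpha(\alpha+\beta)\le\frac q\phi\le\frac1{2\sqrt2},\\
2\phi q\alpha\beta\le\frac{1-q}{4\phi},\qquad
2\phi q\beta^2\le\frac1{16\phi}.
\end{gather*}
The first line bounds the coefficient of $\delta$. Dropping the nonpositive
term $-\phi q\alpha^2(1-q)\eta$, we obtain
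\begin{align}
\langle v|H|v\rangle\le{}&\frac{1+3q}\phi+\frac{\delta}{2\sqrt2}
+\frac{(1-q)\eta'}{16\phi}\nonumber\\
&-\frac{q^2(1-\tau)}{2\phi}-\frac{3(1-q)\eta}{16\phi}\nonumber\\
&+\frac{q(1-q)}{4\phi}\sqrt{\eta(1-\tau)} .
\end{align}
The third line is at most $q^2(1-\tau)/(2\phi)+(1-q)^2\eta/(32\phi)$, so the
second line absorbs it. This proves Eq.~(\ref{goal}) and completes the proof
of (I).

We turn to (II). The idea is to write the optimality condition as the
refactorization of a matrix polynomial. This device is due to Moser and
Veselov \cite{MV}, who used it for discrete versions of the rigid body and
of related integrable systems. Deift, Li and Tomei \cite{DLT} interpolated
such discrete maps continuously by means of factorization problems. We adapt
both ideas to chains.

For an optimal chain of involutions, define
\begin{equation}
N_k(z)=\tfrac12\bigl[(1+z)D+(1-z)X_kDX_{k+1}\bigr].
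\label{N}
\end{equation}
Then $N_{k+4}=N_k$ and $N_k(-z)=X_kN_k(z)X_{k+1}$. On the unit circle
$z=e^{-2i\theta}$, the matrix $L_k=N_kN_k^\dagger$ equals
\begin{align}
L_k={}&\cos^2\!\theta\,D^2+\sin^2\!\theta\,X_kD^2X_k\nonumber\\
&+i\sin\theta\cos\theta\,[X_k,DX_{k+1}D].
\label{L}
\end{align}
The product $N_{k-1}^\dagger N_{k-1}$ is given by the same expression with
$X_{k+1}$ replaced by $-X_{k-1}$. Since $[X_k,Z_k]=0$ by Eq.~(\ref{best}),
the two coincide. Therefore, on the circle,
\begin{equation}
L_kN_k=N_kL_{k+1},\qquad L_k(-z)=X_kL_k(z)X_k .
\label{Lax}
\end{equation}

We need the matrix Fej\'er-Riesz theorem \cite{FR}. It states that if
$L(z)=\sum_{n=-1}^{1}C_nz^n$ is positive definite almost everywhere on
$|z|=1$, then $L=FF^\dagger$ there, for a matrix polynomial $F$ of degree at
most $1$ that is invertible in $|z|<1$. Moreover, $F$ is unique up to a
constant unitary factor on the right. For $s\in[0,1]$, let $F_k$ be the
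factor determined by
\begin{gather}
F_kF_k^\dagger=(1-s)I+sL_k,\nonumber\\
F_k(1)=E:=\sqrt{(1-s)I+sD^2}.
\label{F}
\end{gather}
The theorem applies at $s=1$ too, because $\det N_k$ is a nonzero
polynomial. The factor $F_k$ depends continuously on $s$. Indeed, its
coefficients are bounded, and any limit of such factors satisfies
Eq.~(\ref{F}) and is invertible in the open disk by Hurwitz's theorem. It is
then the required factor, by uniqueness.

By Eq.~(\ref{Lax}), $X_kF_k(-z)$ is another such factor of $(1-s)I+sL_k$,
apart from its normalization at $z=1$. Hence there is a unitary $X_k(s)$
with
\begin{equation}
F_k(-z)=X_kF_k(z)X_k(s).
\label{twist}
\end{equation}
Using this relation twice gives $X_k(s)^2=I$, so $X_k(s)$ is a Hermitian
involution. From $X_k(s)=E^{-1}X_kF_k(-1)$ we see that it is continuous in
$s$, that $X_k(0)=X_k$, and that $X_{k+4}(s)=-X_k(s)$. We have thus obtained
a continuous family of chains.

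These chains all have the same $S$ and the same $J$. For $s<1$ the factors
are invertible on the closed disk, and Eqs.~(\ref{Lax}) and (\ref{F}) give,
on the circle,
\begin{equation}
\widetilde N_k:=F_k^{-1}N_kF_{k+1}=F_k^\dagger N_k(F_{k+1}^\dagger)^{-1}.
\end{equation}
The Fourier series of the first expression contains only powers $z^n$ with
$n\ge0$, and that of the second only powers with $n\le1$. So
$\widetilde N_k$ is a polynomial of degree at most $1$. We have
$\widetilde N_k(1)=D$, and Eq.~(\ref{twist}) gives
$\widetilde N_k(-1)=X_k(s)DX_{k+1}(s)$. Thus $\widetilde N_k$ is the
polynomial (\ref{N}) of the new chain. Differentiation at $z=1$ gives
\[
\widetilde N_k'=E^{-1}N_k'E+E^{-1}DF_{k+1}'-E^{-1}F_k'D .
\]
Multiply by any function $G$ of $D$, take the trace, and sum over a period.
The last two terms telescope, because $F_{k+4}=F_k$. Since
$N_k'=\frac12(D-X_kDX_{k+1})$, it follows that
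\begin{equation}
\sum_{k=0}^3\Tr\bigl[G\,X_k(s)DX_{k+1}(s)\bigr]
\end{equation}
is independent of $s$. By continuity this includes $s=1$. The choices $G=D$
and $G=DP$ give the conservation of $S$ and $J$. The first part of the path
in (II) is therefore $s\mapsto X_k(s)$.

If $N_k$ is invertible in the open disk, this part already ends at
$X_{k+1}$. In general, put $\Delta=X_k(1)-X_{k+1}$. We claim that
\begin{equation}
Z_{k+1}\Delta=0 .
\label{free}
\end{equation}
Granting this, replace $X_{k+1}$ in the original chain by $X_{k+1}+x\Delta$,
with $0\le x\le1$, and keep the other three members fixed. This is a
Hermitian contraction by convexity. The value $S$ does not change, so the
chain stays optimal. Neither does $J$, since Eq.~(\ref{J2}) involves only
$X_k$ and $X_{k+2}$. This segment is the second part of the path.

To prove Eq.~(\ref{free}), set
\[
W=D^{-1}X_kD,\quad R=WX_{k+1},\quad\widetilde R=WX_k(1).
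\]
At $s=1$ we have $F_k(z)=\frac12D[(1+z)I+(1-z)\widetilde R]$. As this is
invertible in the open disk, $\widetilde R$ has no eigenvalue with negative
real part. Also $F_kF_k^\dagger=L_k$, and comparing the commutator terms in
Eq.~(\ref{L}) gives $[X_k,D\Delta D]=0$. Consequently
\[
\Xi:=\widetilde R-R=W\Delta=\Delta W^\dagger
\]
is Hermitian, and $\mathcal K:=\ran\Xi=\ran\Delta$. The two involutions
satisfy $X_{k+1}\Delta=-\Delta X_k(1)$. Multiplying by $W$ on the left and
by $W^\dagger$ on the right, we find
\begin{equation}
R\,\Xi=-\Xi\widetilde R^\dagger=-\Xi R^\dagger-\Xi^2 .
\label{Lyap}
\end{equation}
By the first equality, $R$ preserves $\mathcal K$, and each eigenvalue $\nu$
of $R$ on $\mathcal K$ is an eigenvalue of $-\widetilde R^\dagger$. So
$\re\nu\le0$. Choose a nonzero $u\in\mathcal K$ such that
$\langle u|Ry\rangle=\nu\langle u|y\rangle$ for all $y\in\mathcal K$. Then
Eq.~(\ref{Lyap}) gives
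$2\re\nu\,\langle u|\Xi|u\rangle=-\|\Xi u\|^2\ne0$, and so $\re\nu<0$. It
follows that $e^{xR}y\to0$ as $x\to\infty$ for every $y\in\mathcal K$.

Finally let $\Lambda=|Z_{k+1}|$ and $\Sigma=X_k+X_{k+2}$. Then
$\Sigma X_k+X_k\Sigma=\Sigma^2$, and Eq.~(\ref{best}) gives
\begin{equation}
\Lambda R+R^\dagger\Lambda=X_{k+1}D\Sigma^2DX_{k+1}\ge0 .
\end{equation}
For $y\in\mathcal K$, the function $\langle e^{xR}y|\Lambda|e^{xR}y\rangle$
of $x$ is therefore nonnegative and nondecreasing, and it tends to $0$. It
must vanish, so $\Lambda y=0$. This proves Eq.~(\ref{free}) and statement
(II). The proof of Eq.~(\ref{main}) is complete.

Let us apply the result to CV systems. The two-mode squeezed vacuum is
\begin{equation}
|\psi_r\rangle=\sqrt{1-\lambda^2}\sum_{n=0}^\infty\lambda^n|nn\rangle,
\qquad\lambda=\tanh r .
\end{equation}
Its Schmidt coefficients decrease with the photon number, and every
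consecutive pair has $2\sqrt{pq}/(p+q)=K$, where $K=\tanh2r$. Equation
(\ref{main}) becomes
\begin{equation}
\mathcal B_{\max}(\psi_r)=2\sqrt{1+K^2}=2\sqrt{2-\frac1{(2\bar n+1)^2}},
\label{tmsv}
\end{equation}
where $\bar n=\sinh^2r$ is the mean photon number per mode. Thus \emph{the
pseudospin measurements of Ref.~\cite{Chen} are optimal among all
two-outcome measurements, at every squeezing.}

For states whose pairs have unequal ratios, the optimal angle varies from
pair to pair. This happens already for multimode Gaussian states. Every
bipartite pure Gaussian state is locally equivalent to a product of two-mode
squeezed vacua and local vacua \cite{BR}, so its Schmidt spectrum is
explicit. For example, two copies of $\psi_r$ have the eigenvalues
$(1-\lambda^2)^2\lambda^{2n}$ with multiplicity $n+1$. A pair straddles the
levels $n$ and $n+1$ exactly when $(n+1)(n+2)/2$ is odd, that is, when
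$n\equiv0,1\pmod4$. These pairs have total weight
$(1-\lambda^4)/(1+\lambda^4)$, and all other pairs are degenerate. Hence
\begin{equation}
\mathcal B_{\max}(\psi_r^{\otimes2})=2\sqrt2-
2\,\frac{1-\lambda^4}{1+\lambda^4}\Bigl(\sqrt2-\sqrt{1+K^2}\Bigr).
\end{equation}
In the same way, the values found in Ref.~\cite{LD} for collective
measurements on copies of a pure state are now known to be the true maxima.

Equation (\ref{main}) also constrains an unknown pure state. Let
$\epsilon=\sum_j(p_{2j-1}-p_{2j})$. Since $f(p,q)^2=2(p+q)^2-(p-q)^2$, the
concavity of $\sqrt{2-x^2}$ gives
\begin{equation}
\tfrac14\langle\psi|\mathcal B|\psi\rangle^2+\epsilon^2\le2 .
\label{pairing}
\end{equation}
At $\langle\mathcal B\rangle=2\sqrt2$ this reduces to the known condition
that the Schmidt coefficients come in equal pairs \cite{PR}. It is sharp at
every smaller violation, because the squeezed vacuum has
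$\epsilon=1/\cosh2r$ and attains equality.

We comment briefly on experiments. The optimal observables act coherently on
pairs of Schmidt vectors, and our result does not make them easier to build.
A cavity scheme for the pseudospin case is discussed in Ref.~\cite{Chen}.
What the result supplies is an exact limit for every apparatus. Local
losses, local ancillas, nonlinear optics and the binning of outcomes can all
be absorbed into the four Hermitian contractions. Therefore, in the absence
of postselection, a source of single two-mode squeezed vacua can give a CHSH
value $b\in(2,2\sqrt2)$ only if $2\bar n+1\ge2/\sqrt{8-b^2}$. With ideal
measurements this photon number is also sufficient.

In summary, we have found the largest CHSH violation of every bipartite pure
state, for qudits and for continuous variables. It is reached by sorting the
Schmidt coefficients, pairing neighbors, and treating each pair as two
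qubits, as Liang and Doherty conjectured. The upper bound comes from
deforming an optimal observable into its negative through optimal
measurements, which forces a loss on every top eigenspace of odd dimension.
For a mixed state, averaging Eq.~(\ref{main}) over any pure-state
decomposition gives an upper bound, but we do not determine the exact value
in that case.

\begin{thebibliography}{99}

\bibitem{EPR} A. Einstein, B. Podolsky, and N. Rosen, Phys. Rev.
\textbf{47}, 777 (1935).

\bibitem{Bell} J. S. Bell, Physics \textbf{1}, 195 (1964).

\bibitem{CHSH} J. F. Clauser, M. A. Horne, A. Shimony, and R. A. Holt, Phys.
Rev. Lett. \textbf{23}, 880 (1969).

\bibitem{Cirelson} B. S. Cirel'son, Lett. Math. Phys. \textbf{4}, 93 (1980).

\bibitem{Gisin} N. Gisin, Phys. Lett. A \textbf{154}, 201 (1991).

\bibitem{GP} N. Gisin and A. Peres, Phys. Lett. A \textbf{162}, 15 (1992).

\bibitem{PR} S. Popescu and D. Rohrlich, Phys. Lett. A \textbf{169}, 411
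(1992).

\bibitem{review} N. Brunner, D. Cavalcanti, S. Pironio, V. Scarani, and
S. Wehner, Rev. Mod. Phys. \textbf{86}, 419 (2014).

\bibitem{BW} K. Banaszek and K. W\'odkiewicz, Phys. Rev. A \textbf{58}, 4345
(1998).

\bibitem{Chen} Z.-B. Chen, J.-W. Pan, G. Hou, and Y.-D. Zhang, Phys. Rev.
Lett. \textbf{88}, 040406 (2002).

\bibitem{Halvorson} H. Halvorson, Lett. Math. Phys. \textbf{53}, 321 (2000).

\bibitem{Jeong} H. Jeong, W. Son, M. S. Kim, D. Ahn, and \v C. Brukner,
arXiv:quant-ph/0210110.

\bibitem{Gour} G. Gour, F. C. Khanna, A. Mann, and M. Revzen,
arXiv:quant-ph/0308063.

\bibitem{LD} Y.-C. Liang and A. C. Doherty, Phys. Rev. A \textbf{73}, 052116
(2006), arXiv:quant-ph/0604045, Sec.~II. The value is stated there for the
equivalent Clauser-Horne inequality.

\bibitem{Horodecki} R. Horodecki, P. Horodecki, and M. Horodecki, Phys.
Lett. A \textbf{200}, 340 (1995).

\bibitem{Bernal} A. Bernal, J. A. Casas, and J. M. Moreno, arXiv:2404.02092.

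\bibitem{Loubenets} E. R. Loubenets, J. Phys. A \textbf{53}, 045303 (2020).

\bibitem{Lin} P.-S. Lin, T. V\'ertesi, and Y.-C. Liang, Quantum \textbf{6},
765 (2022).

\bibitem{LDbounds} Y.-C. Liang and A. C. Doherty, arXiv:quant-ph/0608128.

\bibitem{LKH} E. R. Loubenets, S. Kuznetsov, and L. Hanotel,
arXiv:2303.16794.

\bibitem{WW} R. F. Werner and M. M. Wolf, Quantum Inf. Comput.
\textbf{1}(3), 1 (2001).

\bibitem{MV} J. Moser and A. P. Veselov, Commun. Math. Phys. \textbf{139},
217 (1991).

\bibitem{DLT} P. Deift, L.-C. Li, and C. Tomei, Mem. Amer. Math. Soc.
\textbf{100}, No.~479 (1992).

\bibitem{FR} L. Ephremidze, arXiv:1011.3777, Theorem~1; L. Ephremidze,
G. Janashia, and E. Lagvilava, arXiv:0708.2179. These give short proofs of
this classical theorem.

\bibitem{BR} A. Botero and B. Reznik, Phys. Rev. A \textbf{67}, 052311
(2003).

\end{thebibliography}

\end{document}
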